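# Optimal Network Synchronizability via Two and Many Oscillatory Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic oscillators that exchange a single coordinate often lose synchrony when the coupling is strong. Singh found numerically that replacing each oscillator by a coupled pair removes this loss for certain models and coordinates, at the price of a higher threshold. We determine exactly what nodes built from identical oscillators can achieve. For any analytic oscillator, a synchronizing node exists if and only if the perturbations invisible in the exchanged coordinate decay exponentially. In that case, undirected networks can be synchronized at every coupling above an arbitrarily small threshold. For directed networks the best possible threshold equals the sum of the positive Lyapunov exponents. Both limits are approached by two oscillators with state-dependent intra-coupling, and also by finitely many oscillators with constant linear intra-coupling. The result covers every coordinate of the Rössler, Lorenz and hyperchaotic Rössler systems.

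## I. Introduction

Under scalar coupling, the Master Stability Function (MSF) of a chaotic oscillator [1] is often negative only on a bounded interval $(\sigma_{syn},\sigma_{dsyn})$. The ratio $\beta=\sigma_{dsyn}/\sigma_{syn}$ then restricts the Laplacian spectrum, and hence the size of a synchronizable ring [2,3]. Vector coupling has no such restriction, but it requires the exchange of every coordinate.

Singh [4] proposed replacing each node by a *two oscillatory system* (TOS), a vector-coupled pair in which only one member is attached to the network. His computations show that this can make $\sigma_{dsyn}$ infinite. The effect is not proved there, and it raises the threshold. His criterion for usable coordinates excludes $x_3$ of the Rössler oscillator and every coordinate of the hyperchaotic Rössler oscillator.

Other approaches change the links. These include tuned combinations of coordinates [5], transient uncoupling [6] and designed inner coupling matrices [7]. For constant Jacobians, unbounded regions are obtained with rank-one or Riccati gains [8,9], observers [10] and parallel compensators [11]. For nonlinear systems, the closest results known to us use an observability normal form [12] or a metric satisfying a uniform inequality [13]. They prove nonlinear stability at sufficiently large gain. They choose the direction in which the signal is injected, and they do not identify an optimal threshold. The sum of the positive Lyapunov exponents is a known limit for synchronization and observation over rate-limited or erasure channels [14,15].

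The question is therefore which oscillators and coordinates can be synchronized by redesigning the node alone, and at what threshold. We keep the links of [4]: one coordinate is sent, and it acts only on that same coordinate. We prove three statements.

1. A suitable node exists exactly when the coordinate is *detectable* in the sense of Sec. II B.
2. On undirected networks, $\beta=\infty$ is then possible with an arbitrarily small threshold.
3. On directed networks, the optimal threshold is the sum $h$ of the positive Lyapunov exponents. With one positive exponent, this is the threshold of full vector coupling.

Section II derives the obstructions, constructs the nodes and lists the models. Section III states the theorem and applies it to each model. Section IV concludes.

## II. Theory

Let $\dot x=F(x)$ on $\mathbb R^m$ have flow $\varphi_t$ and an ergodic invariant probability measure $\mu$ with compact support $K$. Unless stated otherwise, $F$ is real-analytic. The Lyapunov exponents are $\lambda_1\ge\dots\ge\lambda_m$, and

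$$h=\sum_j\lambda_j^+,\qquad \lambda^+=\max(\lambda,0).$$

For an SRB measure, $h$ is the Kolmogorov–Sinai entropy [16].

We number the coordinates so that the first is exchanged, and write $c=(1,0,\dots,0)^T$. A dot on a function of $x$ denotes its derivative along the flow. The letters $C$ and $\nu$ denote positive constants that may change from line to line. We use the Birkhoff and Oseledets theorems in their standard forms [17].

### A. MSF

A *node* consists of a port oscillator $y$ and $k-1$ identical partners:

$$\begin{aligned}\dot y&=F(y)+\sum_{j=1}^{k-1}M_{0j}\,(y-x^{(j)})+c\,u,\\ \dot x^{(i)}&=F(x^{(i)})+\sum_{j=1}^{k-1}M_{ij}\,(y-x^{(j)}).\end{aligned}\tag{1}$$

The real $m\times m$ matrices $M_{ij}$ may depend smoothly on $y$. The node is *linear* if they are constant. The identical-oscillator TOS of [4] has $k=2$, $M_{01}=-\gamma_2I$ and $M_{11}=\gamma_1I$.

Node $i$ of a network receives $u^i=\gamma\sum_lG_{il}\,y_1^l$, where $-G$ is a Laplacian with eigenvalues $\delta_1=0,\delta_2,\dots,\delta_N$. In the synchronous state, all oscillators follow one orbit of $F$. Linearize Eq. (1) there, call the port perturbation $\eta$, and put $u=-\sigma\eta_1$. This gives

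$$\dot\zeta=\big(\mathcal A(\varphi_tx)-\sigma ee^T\big)\zeta,\qquad\zeta\in\mathbb C^{km},\tag{2}$$

where $e$ is the unit vector of the coordinate $\eta_1$. The MSF $\Lambda(\sigma)$ is the largest Lyapunov exponent of Eq. (2).

Triangularizing $G$ shows that the largest transverse exponent of the network is $\max_{l\ge2}\Lambda(\gamma\delta_l)$ [1,18]. As in [4], "synchronized" means that this number is negative. A node is *internally stable* if, for $u=0$, the linearized differences between its oscillators decay exponentially.

#### 1. Problem of scalar coupling

A single channel cannot remove more instability than its strength. The proof uses Herman's subharmonicity method [19], and the inequality is analogous to Bode's sensitivity integral.

**Proposition 1.** *Let $S(\sigma)$ be the sum of the positive exponents of Eq. (2). For every node and every $a>0$,*

$$\frac1\pi\int_{\mathbb R}\frac{a\,S(a+i\tau)}{a^2+\tau^2}\,d\tau\ \ge\ h-a.\tag{3}$$

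*Proof.* Let $\Psi_\sigma(T,x)$ be the fundamental matrix of Eq. (2), and set

$$S_T(\sigma)=\frac1T\int\max_{0\le j\le km}\log\|\wedge^j\Psi_\sigma(T,x)\|\,d\mu .$$

Since $\Psi_\sigma$ is entire in $\sigma$, the function $S_T$ is continuous and subharmonic. It tends pointwise to $S$ as $T\to\infty$.

The growth rate of $\wedge^j\Psi_\sigma$ is at most the sum of the $j$ largest eigenvalues of the Hermitian part of $\mathcal A-\sigma ee^T$. Because $ee^T$ is a rank-one projection,

$$0\le S_T(\sigma)\le C+(-\operatorname{Re}\sigma)^+,$$

with $C$ independent of $T$. Thus $S_T(\sigma)+\operatorname{Re}\sigma-a$ is subharmonic and bounded above on $\operatorname{Re}\sigma\le a$. Its value at $0$ is therefore at most the Poisson integral of its boundary values.

By dominated convergence, the left side of Eq. (3) is at least $S(0)-a$. Perturbations that are equal in all $k$ oscillators form an invariant subspace at $\sigma=0$, so $S(0)\ge h$. ∎

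### B. Drive–Response

Adding $g(x)I$ to the Jacobian of every oscillator multiplies all solutions of Eq. (2) by one scalar factor. It shifts every exponent by $\int g\,d\mu$. We may therefore replace $DF$ by

$$A=DF-\frac1m\Big(\operatorname{tr}DF-\int\operatorname{tr}DF\,d\mu\Big)I,$$

which has constant trace. Let $\Phi_t(x)$ be the fundamental matrix of $\dot\xi=A(\varphi_tx)\xi$.

A response driven by $x_1$ receives no information about perturbations in

$$U(x)=\{v:\ c^T\Phi_t(x)v=0\text{ for all }t\in\mathbb R\}.$$

This measurable family satisfies $\Phi_t(x)U(x)=U(\varphi_tx)$. Let $\lambda_U$ be its largest exponent, with $\lambda_U=-\infty$ if $U=0$. We call the coordinate *detectable* if $\lambda_U<0$. This holds whenever the conditional exponents of [20] are negative, but it is much weaker.

**Proposition 2.** *For every node and every $\sigma\in\mathbb C$, $\Lambda(\sigma)\ge\lambda_U$.*

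*Proof.* Perturb all $k$ oscillators by $\Phi_tv$ with $v\in U(x)$. Every coupling term vanishes, so this solves Eq. (2). ∎

For the rest of Sec. II, assume $\lambda_U<0$ and fix $a>h$.

#### 1. A Riccati equation of fixed rate

Let $P_t(x)$ solve, along the orbit of $x$,

$$\dot P=AP+PA^T-2a\,\frac{Pcc^TP}{c^TPc},\qquad P_0=I.\tag{4}$$

This is the Kalman filter equation at a fixed signal-to-noise ratio. For constant $A$, the corresponding limit $a>h$ is known from [21].

By Cauchy–Schwarz, $\tilde P=\Phi_t^{-1}P_t\Phi_t^{-T}$ satisfies $-2a\tilde P\le d\tilde P/dt\le0$. Hence the solution is global and $e^{-2at}I\le\tilde P\le I$.

**Lemma 1.** *There is $\alpha>0$ such that $e^{2\alpha t}\|P_t(x)\|\to0$ for almost every $x$.*

*Proof.* Choose $\alpha$ with $\lambda_U+2\alpha<0$ and $h+2m\alpha<a$. Replacing $A$ by $A+2\alpha I$ preserves both hypotheses and multiplies $P_t$ by $e^{4\alpha t}$. So it suffices to prove $\|P_t\|\le e^{o(t)}$ under the original hypotheses.

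*Step 1: one time block.* Let $Q(x)$ be the orthogonal projection onto $U(x)^\perp$, and put $Y_t=Q(\varphi_tx)P_tQ(\varphi_tx)$. Let $\Sigma_T(x)$ be the sum of the positive parts of the logarithms of the singular values of $\Phi_T(x)$. Then $T^{-1}\int\Sigma_T\,d\mu\to h$.

The map $\varphi_T$ is ergodic for all but countably many $T$ [22]. Fix such a $T$ with $\int\Sigma_T\,d\mu<aT$, and define

$$x_n=\varphi_{nT}x,\qquad H_n=\log\det(I+Y_{nT}).$$

Within block $n$, write $\Phi_t=\Phi_t(x_n)$, $Q=Q(x_n)$ and

$$\psi=\Phi_t^Tc,\qquad X(t)=Q\,\Phi_t^{-1}P_{nT+t}\Phi_t^{-T}Q .$$

Since $Q\psi=\psi$, Eq. (4) gives $\dot X=-2aX\psi\psi^TX/(\psi^TX\psi)$. In particular $X(t)\ge e^{-2aT}X(0)$ for $0\le t\le T$. The matrix $X(I+X)^{-1}X$ is nonnegative and is at least $X-I$. Therefore

$$\frac d{dt}\log\det(I+X)\le-2a\Big(1-\frac{|\psi|^2}{\psi^TX\psi}\Big)^+.\tag{5}$$

Invariance of $U$ gives $Y_{(n+1)T}=\Xi X(T)\Xi^T$ with $\Xi=Q(x_{n+1})\Phi_T$. Form $J$ from $\Phi_T^T\Phi_T$ by raising all eigenvalues below $1$ to $1$. Then $\Xi^T\Xi\le J$ and $J\ge I$, so

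$$\det(I+\Xi X\Xi^T)\le\det(I+JX)=\det J\,\det(J^{-1}+X)\le\det J\,\det(I+X).$$

Consequently

$$H_{n+1}\le\log\det(I+X(T))+2\Sigma_T(x_n).\tag{6}$$

*Step 2: negative drift.* For $\Theta>0$, define

$$g_\Theta(x_n)=\min_{v\perp U(x_n),\,|v|=1}\int_0^T\Big(1-\frac{e^{2aT}|\psi|^2}{\Theta\,(v^T\psi)^2}\Big)^+dt,$$

where the integrand is zero if $v^T\psi=0$. For each such $v$, the function $v^T\psi(t)$ is analytic and not identically zero. The integral is continuous in $v$ and increases to $T$ as $\Theta\to\infty$. Dini's theorem gives $g_\Theta\uparrow T$. We can thus fix $\Theta$ so that $\Delta=2\Sigma_T-2ag_\Theta$ has negative mean.

If $\|Y_{nT}\|\ge\Theta$, then $X(t)\ge e^{-2aT}\Theta vv^T$ for some unit vector $v\perp U(x_n)$. In that case Eqs. (5) and (6) give $H_{n+1}\le H_n+\Delta(x_n)$. Otherwise they give $H_{n+1}\le C$. It follows that

$$H_n\le C+\max_{0\le j\le n}\sum_{i=j}^{n-1}\Delta(x_i)=o(n)$$

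by Birkhoff's theorem. Hence $\|Y_{nT}\|\le e^{o(n)}$.

*Step 3: the invisible part.* Now write $\Phi_t=\Phi_t(x)$. Choose a basis $v_1,\dots,v_m$ adapted both to the Oseledets filtration and to $U(x)$. The unit vectors $\Phi_tv_j/|\Phi_tv_j|$ have determinant of modulus $e^{o(t)}$. So the projection along $U(\varphi_tx)$ onto the span of the remaining vectors has norm $e^{o(t)}$. Since $\lambda_U<0$,

$$|\Phi_t\xi|\le e^{o(t)}\,|Q(\varphi_tx)\Phi_t\xi|+O(1)\qquad\text{for }|\xi|\le1 .$$

Apply this to $\xi=\tilde P^{1/2}\xi'$ with $|\xi'|\le1$. We obtain $\|P_t\|^{1/2}\le e^{o(t)}\|Y_t\|^{1/2}+O(1)$. Within a block, $\|P_t\|$ grows by at most a fixed factor, which completes the proof. ∎

#### 2. A smooth metric

For a positive definite matrix $W$, put

$$\rho(W)=\frac1{c^TW^{-1}c}=\min_{c^Tv=1}v^TWv .$$

The second formula shows that $\rho$ is homogeneous and superadditive.

**Lemma 2.** *There are a smooth positive definite $W(x)$ near $K$ and a continuous function $\ell$ with $\int\ell\,d\mu<0$ such that, on $K$,*

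$$\dot W+A^TW+WA\le2\ell W+2a\rho(W)\,cc^T.\tag{7}$$

*The matrix $W(x)$ depends only on the function $t\mapsto A(\varphi_tx)$.*

*Proof.* Put $W_\tau(x)=e^{-2\alpha\tau}P_\tau(\varphi_{-\tau}x)^{-1}$. By Eq. (4),

$$\dot W_\tau+\partial_\tau W_\tau=-2\alpha W_\tau-A^TW_\tau-W_\tau A+2a\rho(W_\tau)cc^T .$$

Let $W=\int_0^TW_\tau\,d\tau$ with $T\ge1$. Then $W\ge w_0I$ on $K$, where $w_0>0$ does not depend on $T$. Integrating in $\tau$ and using superadditivity gives

$$\dot W+A^TW+WA\le-2\alpha W+I-W_T+2a\rho(W)cc^T .$$

So Eq. (7) holds with

$$\ell=-\alpha+\frac{(1-\lambda_{\min}(W_T))^+}{2w_0}.$$

By Lemma 1 and invariance of $\mu$, we have $\mu\{W_T\ge I\}\to1$. Hence $\int\ell\,d\mu<0$ for large $T$. ∎

Write $\rho=\rho(W)$, and define the gain

$$L=\rho\,W^{-1}c,\qquad\text{so that}\qquad WL=\rho c,\quad c^TL=1 .$$

Gains of the form $W^{-1}c$ are familiar from Riccati and metric designs [9,13,23]. Here the normalization $c^TL=1$ and the value of $a$ are essential.

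### C. TOS

Put

$$\kappa=-\tfrac12\int\ell\,d\mu,\qquad\tilde A=A-(\ell+\kappa)I,\qquad D=\frac d{dt}-\tilde A,\qquad\Gamma_0=1+\sup_K\|\tilde A\| .$$

From now on we use $\tilde A$ as the Jacobian in Eq. (2). If all solutions of this rescaled equation lie in $L^2(0,\infty)$, then so do their derivatives. They are then bounded, and the original MSF satisfies

$$\Lambda(\sigma)\le-\kappa.\tag{8}$$

Equation (7) becomes

$$\dot W+\tilde A^TW+W\tilde A\le-2\kappa W+2a\rho\,cc^T.\tag{9}$$

#### 1. Reduced equations

Both of our nodes will reduce to

$$Dw=Lu+f,\qquad Dp=cu-\Gamma p,\qquad u=-\sigma\big[(1-\epsilon)w_1+\epsilon p_1\big].\tag{10}$$

The variable $p$ acts as a parallel compensator, as in [11]. Let $\|\cdot\|_t$ denote the norm of $L^2(0,t)$.

**Lemma 3.** *Fix $b\ge0$. Consider solutions of Eq. (10) for which $\|f\|_t\le b\|p\|_t+C_0$ for all $t$, with some finite $C_0$.*

*(i) There are $\epsilon\in(0,\frac12)$ and $\Gamma\ge\Gamma_0$ such that $w,p\in L^2$ whenever $\operatorname{Re}\sigma\ge a$.*

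*(ii) For each $\sigma_0>0$, there are $\epsilon<0$ and $\Gamma\ge\Gamma_0$ such that $w,p\in L^2$ for all real $\sigma\ge\sigma_0$.*

*Proof.* (i) Let

$$V=w^*Ww+\frac{\epsilon\rho}{1-\epsilon}|p|^2,\qquad\eta_1=(1-\epsilon)w_1+\epsilon p_1 .$$

Since $WL=\rho c$, the terms of $\dot V$ containing $u$ add up to

$$\frac{2\rho}{1-\epsilon}\operatorname{Re}(\bar\eta_1u)\le-2a\rho|\eta_1|^2 .$$

Equation (9) contributes $2a\rho|w_1|^2$, and $|w_1|^2-|\eta_1|^2\le C\epsilon(|w|^2+|p|^2)$. Therefore

$$\dot V\le-(\nu-C\epsilon)|w|^2-(\nu\epsilon\Gamma-C)|p|^2+C|w||f|,\tag{11}$$

with constants independent of $\epsilon$, $\Gamma$ and $\sigma$.

Fix $\epsilon$ with $C\epsilon\le\nu/2$, and bound the last term by $\frac\nu4|w|^2+C|f|^2$. Integrate, using $\|f\|_t^2\le2b^2\|p\|_t^2+2C_0^2$. For large $\Gamma$, both $\|w\|_t$ and $\|p\|_t$ stay bounded.

(ii) Put $\epsilon=-\omega$ with $\omega=\max(1,a/\sigma_0)$. We treat large and moderate $\sigma$ separately.

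*Large $\sigma$.* Let $z=w-Lw_1$ and $r=p-cw_1$, and write $\mathcal E=|z|+|w_1|+|r|+|f|$. Equation (10) gives

$$\begin{aligned}\dot w_1&=-\sigma(w_1-\omega r_1)+O(\mathcal E),\\ \dot r&=-\Gamma(r+cw_1)+O(\mathcal E),\\ \dot z&=\tilde Az-L\,c^T\tilde Az+O(|w_1|+|f|),\end{aligned}$$

uniformly in $\sigma$ and $\Gamma$. We have $c^Tz=0$ and $z^*WL=0$. So Eq. (9) yields

$$\frac d{dt}z^*Wz\le-\nu|z|^2+C(|w_1|^2+|f|^2).$$

In the derivative of $V_1=|w_1|^2/\sigma+\omega|r|^2/\Gamma$, the cross terms cancel:

$$\dot V_1\le-2(|w_1|^2+|r|^2)+C(\sigma^{-1}+\Gamma^{-1})\mathcal E^2 .$$

Take $V=z^*Wz+\theta V_1$, and note that $|p|^2\le2(|w_1|^2+|r|^2)$. First choose $\theta$ so large that, after integration, the terms in $|w_1|^2$ and $|f|^2$ are absorbed. Then choose $\sigma_1$ so large that the $\mathcal E^2$ term is absorbed for $\sigma,\Gamma\ge\sigma_1$. This gives $z,w_1,r\in L^2$, and hence $w,p\in L^2$.

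*Moderate $\sigma$.* For $\sigma_0\le\sigma\le\sigma_1$, take $V=w^*Ww+|p|^2$. Because $\sigma(1+\omega)\ge a$, the feedback absorbs the last term of Eq. (9). Thus

$$\dot V\le-\nu|w|^2-(2\Gamma-C)|p|^2+C|f|^2,$$

where $C$ depends on $\sigma_1$ but not on $\Gamma$. Increasing $\Gamma$ and integrating finishes the proof. ∎

#### 2. Two oscillators

Let $p$ be the perturbation of $y-x^{(1)}$. Let $q_j$ be the perturbation of $x^{(j)}-x^{(1)}$ for $j\ge2$. The matrices in Eq. (1) are free, so we can arrange

$$D\eta=cu+v,\qquad Dp=cu-\Gamma p,\tag{12}$$

with $v$ and each $Dq_j$ any prescribed linear combination of $p$ and the $q_i$. To do so, give $y$ the intra-coupling term $v$ and give $x^{(1)}$ the term $v+\Gamma p$. Give $x^{(j)}$ the term $v+\Gamma p$ plus the prescribed $Dq_j$.

For a matrix function $B$, write $B'=\dot B-AB+BA$. Then $D(B\xi)=B'\xi+B\,D\xi$. Put

$$Z=(L-c)c^T,\qquad\text{so that}\qquad c^TZ=0,\quad Zc=L-c .$$

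Suppose that $\chi$ solves $D\chi=cu-\Gamma_*\chi$ for some constant $\Gamma_*$. Define $w$ by

$$\eta=(1-\epsilon)(w-Z\chi)+\epsilon p.\tag{13}$$

Then $\eta_1=(1-\epsilon)w_1+\epsilon p_1$. Substituting Eq. (13) into Eq. (12) gives exactly Eq. (10), with

$$f=\frac{v+\epsilon\Gamma p}{1-\epsilon}-(\Gamma_*Z-Z')\chi.\tag{14}$$

For two oscillators, take $\chi=p$ and $\Gamma_*=\Gamma$. The node is

$$\begin{aligned}\dot y&=F(y)+M(y)(y-x)+cu,\\ \dot x&=F(x)+\big(M(y)+\Gamma I\big)(y-x),\\ M&=(1-\epsilon)(\Gamma Z-Z')-\epsilon\Gamma I,\end{aligned}\tag{15}$$

with $M$ extended smoothly away from $K$. Here $f=0$, so Lemma 3 applies with $b=0$, and Eq. (8) follows.

Setting $Z=0$ in Eq. (15) gives the TOS of [4], with $\gamma_1=(1-\epsilon)\Gamma$ and $\gamma_2=\epsilon\Gamma$. The additional term steers the incoming scalar along $L$.

#### 3. Constant linear intra-coupling

We now remove the state dependence. Each extra oscillator carries a copy of the Jacobian, and we show that these copies can generate the required gain. Using copies of a varying parameter inside a controller is the idea of linear-fractional gain scheduling [24].

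For $s\ge\Gamma_0$, let $R_s\xi$ be the solution of $(D+s)q=\xi$ with $q(0)=0$. This is a causal operator on $L^2(0,\infty)$ depending on the initial point $x$. All operator norms below are suprema over $x\in K$. In particular, $\|sR_s\|\le\Gamma_0$.

Let $\mathcal S$ be the real algebra generated by the constant matrices and the operators $R_s$. Write $R=R_{\Gamma_0}$.

**Lemma 4.** *Let $B$ be a continuous real matrix function on $K$ that depends only on $t\mapsto A(\varphi_tx)$. Then $BR$ belongs to the norm closure $\overline{\mathcal S}$.*

*Proof.* Let $\mathcal B$ be the set of continuous $B$ with $BR\in\overline{\mathcal S}$. It is a uniformly closed vector space containing the constant matrices. The identity $R_s=R+(\Gamma_0-s)RR_s$ shows that $BR_s\in\overline{\mathcal S}$ for $B\in\mathcal B$.

For any smooth $B$,

$$(I-sR_s)BR=R_s\big[B'R+B(I-\Gamma_0R)\big],$$

so $sR_sBR\to BR$ in norm as $s\to\infty$. For smooth $B_1,B_2\in\mathcal B$, this gives

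$$B_1B_2R=\lim_{s\to\infty}(sB_1R_s)(B_2R)\in\overline{\mathcal S}.$$

We also have $BR_s-R_sB=R_sB'R_s$. For smooth $B\in\mathcal B$, it follows that

$$B'R=\lim_{s\to\infty}(sR_s)B'(sR_s)R=\lim_{s\to\infty}s^2\big[(BR_s)R-R_s(BR)\big]\in\overline{\mathcal S}.$$

Thus the smooth elements of $\mathcal B$ form an algebra closed under $B\mapsto B'$.

For a matrix unit $E$, we have $E'=EA-AE$. The entries of these commutators include all off-diagonal entries of $A$ and all differences of diagonal entries. Multiplying by matrix units, and recalling that $\operatorname{tr}A$ is constant, we get $A_{ij}I\in\mathcal B$ for all $i,j$. Since $(gI)'=\dot gI$, the same holds for all derivatives of $A_{ij}$ along the flow.

By analyticity, two points at which all these functions agree have the same function $t\mapsto A(\varphi_tx)$. The Stone–Weierstrass theorem now applies to each entry of $B$. ∎

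Take $B=\Gamma_0Z-Z'$, which satisfies the hypothesis by Lemma 2. Choose $\epsilon$ and $\Gamma$ from Lemma 3 with $b=1+\sup_K\|B\|$. Then use Lemma 4 to choose $\mathcal K\in\mathcal S$ with

$$\|\mathcal K-(\Gamma-\Gamma_0)BR\|\le1 .$$

The operator $\mathcal K$ is a finite sum of finite products. Realize each factor $R_s$ by one extra oscillator obeying

$$Dq_j=-sq_j+E_j\xi_j,$$

where $E_j$ is constant and $\xi_j$ is $p$ or an earlier $q_i$. A constant linear combination of these variables then equals $\mathcal Kp+f_0$. The term $f_0$ comes from the initial values and lies in $L^2$. Choose

$$v=-\epsilon\Gamma p+(1-\epsilon)(\mathcal Kp+f_0).$$

All matrices of this node are constant.

In Eq. (13), take $\chi=p+(\Gamma-\Gamma_0)Rp$. It satisfies $D\chi=cu-\Gamma_0\chi$, so Eq. (14) becomes

$$f=\big[\mathcal K-(\Gamma-\Gamma_0)BR\big]p-Bp+f_0 .$$

By causality, $\|f\|_t\le b\|p\|_t+C_0$. Lemma 3 gives $w,p\in L^2$. Then $\chi$, $\eta$ and all $q_j$ lie in $L^2$, and Eq. (8) follows.

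Both nodes are internally stable. For $u=0$, the variables $p$ and $q_j$ form a triangular system with diagonal blocks $\tilde A-sI$, where $s\ge\Gamma_0$.

### D. Oscillator Models

We use the models of [4], together with the hyperchaotic Rössler system [25].

#### 1. Chaotic

- **Rössler:** $F=(-x_2-x_3,\ x_1+\alpha_Rx_2,\ b_R+x_3(x_1-d))$, with $b_R\ne0$.
- **Chua:** $F=(8.5(x_2-x_1-g(x_1)),\ x_1-x_2+x_3,\ -14.97x_2)$. The function $g$ is piecewise linear with slopes $-0.68$ and $-1.31$.
- **Lorenz:** $F=(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-b_Lx_3)$, with $b_L>0$.

#### 2. Hyperchaotic

- **Hyperchaotic Rössler:** $F=(-x_2-x_3,\ x_1+x_2/4+x_4,\ 3+x_1x_3,\ -x_3/2+x_4/20)$.
- **Circuit:** $F=(-0.05x_1-0.5x_2-0.62x_3,\ x_1+0.15x_2+0.4x_4,\ -2x_3+g_1(x_1),\ -1.5x_3+g_2(x_4))$. Both $g_i$ are piecewise linear, and $g_2$ has slopes $0.18$ and $-0.23$.

## III. Results and Discussions

**Theorem.** *Let $F$ be real-analytic, and let $\mu$ be an ergodic invariant probability measure with compact support.*

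*(a) If the exchanged coordinate is not detectable, then $\Lambda(\sigma)\ge0$ for every node and every $\sigma\in\mathbb C$.*

*(b) If some node has $\Lambda\le0$ on a line $\operatorname{Re}\sigma=a>0$, then $a\ge h$.*

*(c) If the coordinate is detectable and $a>h$, some node has $\sup_{\operatorname{Re}\sigma\ge a}\Lambda(\sigma)<0$.*

*(d) If the coordinate is detectable and $\sigma_0>0$, some node has $\sup_{\sigma\in[\sigma_0,\infty)}\Lambda(\sigma)<0$.*

*In (c) and (d), the node is internally stable. It can be chosen either as a two-oscillator node or as a linear node with finitely many oscillators.*

*Proof.* Part (a) is Proposition 2. In (b), $S$ vanishes on the line, so Eq. (3) applies. Parts (c) and (d) follow from Sec. II C, using Lemma 3(i) and Lemma 3(ii) respectively. ∎

The nodes do not depend on the network. The node in (d) synchronizes every connected undirected network with $\gamma\delta_2\ge\sigma_0$, where $\delta_2$ is the smallest nonzero eigenvalue. For example, it synchronizes a ring of any size $N$ for all $\gamma\ge\sigma_0/(4\sin^2(\pi/N))$. The node in (c) synchronizes every directed network with $\gamma\min_{l\ge2}\operatorname{Re}\delta_l\ge a$.

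No node has this last property for $0<a<h$. To see this, let a leader drive each vertex of a directed $n$-ring with weight $g\ge a$, and give the ring edges weight $g'\ge0$. With $\gamma=1$, the transverse eigenvalues are

$$g+g'(1-e^{2\pi ij/n}).$$

The arguments of the numbers $1-e^{2\pi ij/n}$ are dense in $(-\pi/2,\pi/2)$. Varying $g$ and $g'$ therefore produces every $\sigma$ with $\operatorname{Re}\sigma>a$. Part (b) then forces $a\ge h$.

Vector coupling has $\Lambda(\sigma)=\lambda_1-\operatorname{Re}\sigma$. With one positive exponent, a single coordinate thus recovers its whole stability region, up to an arbitrarily small shift. Under hyperchaos, the unavoidable increase in the directed threshold is exactly $\sum_{j\ge2}\lambda_j^+$.

The two-oscillator construction also extends to piecewise linear models.

**Proposition 3.** *Let $F$ be continuous and affine on each of finitely many polyhedral regions, whose boundaries have $\mu$-measure zero. Suppose that the linear system of each region is observable from the exchanged coordinate. Then (b) holds, and (c) holds with a two-oscillator node whose intra-coupling is smooth.*

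*Proof.* Proposition 1 needs only a bounded Jacobian. Almost every orbit spends zero time on the boundaries. On each time interval inside one region, $c^T\Phi_tv$ is analytic, and it is not identically zero for $v\ne0$. Hence $U=0$ and the zeros form a null set, which is all that Lemma 1 uses.

The formula in Lemma 2 gives a bounded, uniformly positive Borel function $W$. It is uniformly Lipschitz along almost every orbit and satisfies Eq. (7) at almost every time. So Eq. (15) defines a bounded Borel function $M$.

Replace $M$ by a smooth function $\hat M$. Then $f=(\hat M-M)p/(1-\epsilon)$, and Eq. (11) gives $\dot V\le C\|\hat M-M\|V$, with $C$ independent of $\sigma$ and $\hat M$. Therefore

$$\Lambda(\sigma)\le-\kappa+C\int\|\hat M-M\|\,d\mu\qquad\text{for }\operatorname{Re}\sigma\ge a .$$

Smooth functions are dense in $L^1(\mu)$, so the right side can be made negative. ∎

It remains to check the hypotheses for each model. We assume that $\mu$ is not concentrated at an equilibrium, so almost every orbit is recurrent and nonconstant. On a recurrent orbit, a coordinate is constant if it converges or solves an autonomous scalar equation. Below, $\xi$ solves $\dot\xi=DF\,\xi$ along such an orbit.

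### A. Rössler

- If $\xi_2\equiv0$, the second equation gives $\xi_1\equiv0$, and the first gives $\xi_3\equiv0$.
- If $\xi_3\equiv0$, then $x_3\xi_1\equiv0$. Since $b_R\ne0$, the analytic function $x_3$ is not identically zero. Hence $\xi_1\equiv0$, and then $\xi_2\equiv0$.
- If $\xi_1\equiv0$, then $\xi_3=-\xi_2$, $\dot\xi_2=\alpha_R\xi_2$ and $\dot\xi_3=(x_1-d)\xi_3$. A nonzero solution forces $x_1\equiv d+\alpha_R$. Then $x_2$ and $x_3$ solve autonomous scalar equations, and the orbit is constant.

The theorem therefore applies to all three coordinates, including the coordinate $x_3$ excluded in [4].

### B. Chua

In each region the Jacobian is tridiagonal with nonzero off-diagonal entries. It is therefore observable from $x_1$ and from $x_3$.

If $\xi_2\equiv0$, then $\xi_1=-\xi_3$ is constant and $(1+g')\xi_1=0$. Since $g'\ne-1$, we get $\xi=0$. Proposition 3 applies to all three coordinates, provided the switching planes have measure zero.

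### C. Lorenz

First, $x_1x_2\not\equiv0$ on a nonconstant recurrent orbit. Otherwise analyticity gives $x_1\equiv0$ or $x_2\equiv0$, and the equations then force the orbit to be the origin.

- If $\xi_1\equiv0$, then $\xi_2\equiv0$ and $x_1\xi_3\equiv0$. Hence $\xi=0$.
- If $\xi_2\equiv0$, then $\dot\xi_1=-10\xi_1$ and $\dot\xi_3=x_2\xi_1-b_L\xi_3$. So $\xi$ decays exponentially.
- If $\xi_3\equiv0$, then $x_2\xi_1+x_1\xi_2=0$. The pairs $(\xi_1,\xi_2)$ and $(x_1,x_2)$ solve the same planar linear equation, whose trace is $-11$. Their Wronskian $x_1\xi_2-x_2\xi_1$ is thus a multiple of $e^{-11t}$, and so are $x_1\xi_2$ and $x_2\xi_1$. Evaluating at return times to a neighbourhood where $|x_1x_2|$ is bounded below gives $\lambda_U\le-11$.

All three coordinates are detectable. The unstable direction of the origin is invisible in $x_3$. That case therefore cannot follow from a condition that is uniform on a set containing the origin.

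### D. Hyperchaotic

For the hyperchaotic Rössler system, the variational equations are

$$\dot\xi_1=-\xi_2-\xi_3,\qquad\dot\xi_2=\xi_1+\tfrac14\xi_2+\xi_4,\qquad\dot\xi_3=x_3\xi_1+x_1\xi_3,\qquad\dot\xi_4=-\tfrac12\xi_3+\tfrac1{20}\xi_4 .$$

- If $\xi_3\equiv0$, then $\xi_1$, $\xi_2$ and $\xi_4$ vanish in turn, because $x_3\not\equiv0$.
- If $\xi_4\equiv0$, then $\xi_3\equiv0$, and the previous case applies.
- If $\xi_2\equiv0$, then $\xi_4=-\xi_1$, $\xi_3=-\xi_1/30$ and $\dot\xi_1=\xi_1/30$. A nonzero solution forces $x_1=30x_3+1/30$. Then $\dot x_3=3+x_3/30+30x_3^2>2$, which is impossible on a bounded orbit.
- If $\xi_1\equiv0$, then $\xi_3=-\xi_2$. The pair $(\xi_2,\xi_4)$ solves the constant system with matrix $\begin{pmatrix}1/4&1\\1/2&1/20\end{pmatrix}$, whose eigenvalues are real and distinct. For a nonzero solution, $x_1=\dot\xi_2/\xi_2$ converges and is therefore constant. Then $x_3$, $x_2$ and $x_4$ are constant in turn, a contradiction.

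So $U=0$ for each of the four coordinates, none of which meets the criterion of [4]. That restriction disappears once the intra-coupling is designed.

For the circuit, suppose that $\xi_1\equiv0$ in one region. The first three equations give $\dot\xi_3=-2\xi_3$, $\xi_2=-1.24\xi_3$ and $\xi_4=6.665\xi_3$. The fourth then reads $6.665(2+g_2')\xi_3=1.5\xi_3$, so $\xi=0$ for both slopes. Proposition 3 applies to the $x_1$ coupling studied in [4], again provided the switching planes have measure zero.

## IV. Conclusions

For analytic oscillators, detectability of the exchanged coordinate decides whether redesigning the node can synchronize a network. When it holds, both the upper limit on the coupling and the threshold penalty found in [4] can be removed on undirected networks. On directed networks, the optimal threshold is the sum of the positive Lyapunov exponents. Identical oscillators with constant linear couplings suffice to approach these limits.

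The results concern linear stability along $\mu$-typical orbits, which is what the MSF measures. They do not exclude bubbling caused by atypical orbits. The intra-couplings may be large and of either sign, and the proof gives no bound on the number of oscillators in a linear node. Finding the smallest such number for a given oscillator remains open.
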